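\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Parallelohedra with simply connected $\delta$-surface]{A short proof of the Voronoi conjecture for parallelohedra with simply connected $\delta$-surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Garber, Gavrilyuk and Magazinov: a parallelohedron is an affine image of a Dirichlet--Voronoi cell of a lattice if its $\delta$-surface is simply connected or, more generally, if half-belt cycles generate the first rational homology group of its $\pi$-surface. The proof starts from central symmetry and the existence of a face-to-face lattice tiling. One separation argument on the $2$-sphere replaces Delone's classification of dual $3$-cells, and one application of the divergence theorem replaces Voronoi's generatrissa.
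\end{abstract}

\maketitle

\section{The Voronoi conjecture}

\begin{defin}
A {\it parallelohedron} is a convex $d$-polytope $P\subset\R^d$ such that some family of its translates covers $\R^d$ and has pairwise disjoint interiors.
\end{defin}

By theorems of H.~Minkowski \cite{Min}, B.~Venkov \cite{Ven} and P.~McMullen \cite{McM}, such a polytope is centrally symmetric, and once its center is placed at the origin there is a lattice $\Lambda$ whose translates $P+\lambda$, $\lambda\in\Lambda$, form a {\it face-to-face} tiling $\T$. This means that two tiles are either disjoint or meet in a common face. Our proof takes nothing else about parallelohedra from the literature. We assume $d\geq 2$ throughout.

The basic example is the {\it Dirichlet--Voronoi cell} of a lattice, formed by the points for which the origin is a nearest lattice point.

\begin{con}[G.~Voronoi, \cite{Vor}]
Every parallelohedron is an affine image of the Dirichlet--Voronoi cell of a lattice.
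\end{con}

\begin{defin}
Faces of dimension $d-2$ are called {\it ridges}. A ridge is {\it primitive} if it lies in exactly three tiles of $\T$. The {\it belt} of a ridge of $P$ consists of the facets of $P$ parallel to it.
\end{defin}

A belt has six facets if its ridge is primitive and four otherwise; we recall the reason in Section~\ref{sec:scaling}.

Voronoi \cite{Vor} settled the case in which every vertex lies in exactly $d+1$ tiles, and O.~Zhitomirskii \cite{Zhit} the case in which all ridges are primitive. The conjecture is also known for zonotopes (R.~Erdahl \cite{Erd}), for $3$-irreducible parallelohedra (A.~Ordine \cite{Ord}), for $d\leq 4$ (B.~Delone \cite{Del}) and for $d=5$ (see \cite{Gar5}). A.~Garber, A.~Gavrilyuk and A.~Magazinov \cite{GGM} found a sufficient condition of a topological kind, expressed in the following terms.

\begin{defin}
Let $Y$ be the union of the closed non-primitive ridges of $P$. The {\it $\delta$-surface} of $P$ is $P_\delta=\partial P\setminus Y$. The {\it $\pi$-surface} $P_\pi$ is the quotient of $P_\delta$ by the map $x\mapsto -x$.

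Take a path from a relative interior point $x$ of a facet to $-x$ that runs along half of a six-facet belt, crossing three consecutive ridges of this belt and meeting no other face of codimension at least $2$. Its image in $P_\pi$ is a {\it half-belt cycle}.
\end{defin}

They proved Voronoi's conjecture when $P_\delta$ is simply connected or has trivial first homology \cite[Thm.~4.3]{GGM}, and more generally when half-belt cycles generate $H_1(P_\pi,\Q)$ \cite[Thm.~4.6]{GGM}. The last condition holds for all four-dimensional parallelohedra \cite{Gar4} and all five-dimensional Dirichlet--Voronoi cells \cite{DGM}. In this paper we reprove both results, as Theorems~\ref{thm:delta} and~\ref{thm:pi}. Neither surface is assumed to be connected.

We keep the plan of \cite{GGM}: a gain function is trivial around faces of codimension~$3$, so it yields a canonical scaling, which in turn yields a quadratic form. In \cite{GGM} the first and last of these steps rest on two substantial classical theorems. We need neither.

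The first is Delone's classification \cite{Del} of the five ways in which tiles can meet at a face of codimension $3$. In \cite{GGM} it is followed by the construction of a piecewise linear function for each of three relevant types. Magazinov \cite{Mag} reproved the classification using Euler's formula and an enumeration of small fans. We show directly that the facets separating consecutive neighbors of $P$ are all parallel to one line transversal to the face (Lemma~\ref{lem:line}). The statement about gains then takes three lines.

The second is Voronoi's theorem that a canonical scaling implies the conjecture. Its proofs in \cite{Vor,DG,Gav} go through a convex polyhedral surface over the tiling, the generatrissa. We observe that a linear map sending each facet vector to an outer normal of its facet is automatically symmetric and positive definite, by the single formula \eqref{eq:form}. The divergence identity behind that formula is classical, but we have not seen it used for this purpose.

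The other ingredients are known. Lemma~\ref{lem:sym} is the basic property of N.~Dolbilin's standard faces \cite{Dol}, and it is also the starting point of \cite{Mag}. Summing scaled normals along chains of tiles goes back to Voronoi; see also \cite{RR,DG}. The logarithm of the gain was treated as a cocycle, on a different complex, by M.~Dutour Sikiri\'c, Garber and Magazinov \cite{DGM}, who rely on \cite{GGM} for the cocycle property.

\section{Canonical scaling and the quadratic form}\label{sec:scaling}

Call $t\in\Lambda$ a {\it facet vector} if $F_t=P\cap(P+t)$ is a facet, and let $n_t$ be the outer unit normal of $P$ at $F_t$. Then $F_{-t}=-F_t$ and $n_{-t}=-n_t$. The reflection $x\mapsto t-x$ exchanges $P$ and $P+t$, so $F_t$ is symmetric about $t/2$.

Let $G$ be a face of $\T$ of codimension $k$, and let $G^\perp$ be the $k$-dimensional linear space orthogonal to it. Translate a point of $G$ to the origin and project onto $G^\perp$. The faces of $\T$ containing $G$ then generate pointed cones, which form a complete face-to-face fan in $G^\perp$. We call it the {\it fan of $G$}.

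\begin{lem}\label{lem:sym}
Suppose that the cones of $P+\lambda$ and $P+\mu$ in the fan of $G$ have only the origin in common. Then the reflection $x\mapsto\lambda+\mu-x$ permutes the tiles containing $G$ and sends each cone to its negative. In particular, the fan is centrally symmetric and the two given cones are opposite.
\end{lem}

\begin{proof}
The reflection preserves $\T$ and exchanges the two tiles, so it preserves their intersection, which is $G$. Its linear part is $-\mathrm{id}$.
\end{proof}

For a ridge, the lemma says that two non-adjacent sectors of the fan are opposite. So there are three or four sectors, and in the latter case the centers of the four tiles form a parallelogram. If these centers are $0,t,t+u,u$, then the belt of the ridge is $F_t,F_u,F_{-t},F_{-u}$.

Call $(t,u)$ a {\it primitive pair} if $R=F_t\cap F_u$ is a primitive ridge. The third facet at $R$ is then $(P+t)\cap(P+u)=F_{u-t}+t$. The three sectors at $R$ have angles less than $\pi$, so
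\begin{equation}\label{eq:dep}
a\,n_t+b\,n_{u-t}=c\,n_u
\end{equation}
for some $a,b,c>0$, unique up to a common factor.

\begin{defin}
The {\it gain} of the primitive pair $(t,u)$ is $\g(t,u)=c/a$.
\end{defin}

Clearly $\g(u,t)=1/\g(t,u)$ and $\g(-t,-u)=\g(t,u)$. The reflection $x\mapsto u-x$ carries the centers $0,t,u$ to $u,u-t,0$. Hence $(u,u-t)$ is also a primitive pair, and its ridge is parallel to $R$. Repeating this step, we find that the belt of $R$ is
$$F_t,\ F_u,\ F_{u-t},\ F_{-t},\ F_{-u},\ F_{t-u}.$$
All these pairs involve the same three normals up to sign, so \eqref{eq:dep} gives
\begin{equation}\label{eq:belt}
\g(t,u)=\frac ca,\qquad \g(u,u-t)=\frac bc,\qquad \g(u-t,-t)=\frac ab.
\end{equation}

\begin{defin}
A {\it canonical scaling} is a positive function $\s$ on the facet vectors such that $\s(-t)=\s(t)$ for all $t$, and $\s(u)=\g(t,u)\,\s(t)$ for all primitive pairs $(t,u)$.
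\end{defin}

We will use the standard {\it dual cell decomposition} (see \cite[\S 64]{Mun}) of a manifold $X$, where $X$ is either $\R^d$ divided into the faces of $\T$, or $\partial P$ divided into the proper faces of $P$. Simplices of the barycentric subdivision of $X$ correspond to chains of faces. The dual cell $G^*$ is the union of the simplices whose chains consist of faces containing $G$. It is a closed ball whose dimension is the codimension of $G$ in $X$. Thus the dual vertices are the centers of the top-dimensional faces, the dual edges join adjacent ones, and the dual $2$-cells are polygons encircling the faces of codimension $2$ in $X$.

\begin{lem}\label{lem:form}
If $P$ has a canonical scaling, then Voronoi's conjecture holds for $P$.
\end{lem}

\begin{proof}
Put $N(t)=\s(t)n_t$, so that $N(-t)=-N(t)$. In the dual decomposition of $\R^d$, assign the vector $N(t)$ to every oriented edge from $\lambda$ to $\lambda+t$. The sum around each $2$-cell is zero. Indeed, for a non-primitive ridge the successive steps are $t,u,-t,-u$. For a primitive ridge we may take the vertices to be $0,t,u$. Then $\s(t):\s(u-t):\s(u)=a:b:c$ by \eqref{eq:belt}, and \eqref{eq:dep} becomes $N(t)+N(u-t)=N(u)$.

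Since $\R^d$ is simply connected, there is a map $A:\Lambda\to\R^d$ with $A(0)=0$ and $A(\lambda+t)-A(\lambda)=N(t)$ for all $\lambda\in\Lambda$ and all facet vectors $t$. For fixed $\mu\in\Lambda$, the difference $A(\lambda+\mu)-A(\lambda)$ does not change when $\lambda$ moves along an edge, so it equals $A(\mu)$. Thus $A$ is additive. It extends to a linear map of $\R^d$ with
$$At=\s(t)\,n_t\qquad\text{for every facet vector } t.$$

Let $|F_t|$ be the $(d-1)$-volume of $F_t$, and fix $v\in\R^d$. Apply the divergence theorem on $P$ to the fields $x\mapsto x_jv$, $j=1,\dots,d$. As the centroid of $F_t$ is $t/2$, we obtain
$$\vol(P)\,v=\sum_t\langle n_t,v\rangle\int_{F_t}x\,dx=\frac12\sum_t|F_t|\,\langle n_t,v\rangle\,t,$$
where $t$ runs over the facet vectors. Applying $A$ and taking the scalar product with any $w\in\R^d$ gives
\begin{equation}\label{eq:form}
\langle Av,w\rangle=\frac1{2\vol(P)}\sum_t|F_t|\,\s(t)\,\langle n_t,v\rangle\langle n_t,w\rangle .
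\end{equation}
The normals span $\R^d$, so $A$ is symmetric and positive definite.

The facet inequalities of $P$ now read $\langle At,x\rangle\leq\frac12\langle At,t\rangle$. They say that $x$ is at least as close to $0$ as to $t$ in the norm $\langle Ax,x\rangle^{1/2}$. Hence $P$ contains the Dirichlet--Voronoi cell of $\Lambda$ for this norm. Both convex bodies tile by $\Lambda$, so they have the same volume and therefore coincide. In other words, $A^{1/2}P$ is the usual Dirichlet--Voronoi cell of $A^{1/2}\Lambda$.
\end{proof}

\section{Faces of codimension 3 and local consistency of the gain}

In this section $G$ is a $(d-3)$-face of $P$ such that every ridge of $P$ containing $G$ is primitive. Let $F_{t_1},\dots,F_{t_m}$ be the facets of $P$ containing $G$, in cyclic order. Here $m\geq3$ and indices are taken modulo $m$. Each $(t_i,t_{i+1})$ is a primitive pair, so $W_i=(P+t_i)\cap(P+t_{i+1})$ is a facet of $\T$.

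\begin{lem}\label{lem:local}
We have $\prod_{i=1}^m\g(t_i,t_{i+1})=1$.
\end{lem}

We will deduce this from a geometric statement.

\begin{lem}\label{lem:line}
Some nonzero vector $p\in G^\perp$ is parallel to all the facets $W_1,\dots,W_m$.
\end{lem}

\begin{proof}
The fan of $G$ cuts the unit sphere of $G^\perp$ into a face-to-face tiling by convex spherical polygons. No polygon meets its antipodal image, because the cones are pointed. Lemma~\ref{lem:sym} gives:
\begin{itemize}
\item[$(*)$] if two polygons of this tiling are disjoint, then they are antipodal, and the whole tiling is centrally symmetric.
\end{itemize}

Let $C$ and $C_i$ be the polygons of $P$ and $P+t_i$. The sides of $C$ are $e_i=C\cap C_i$. By primitivity, the vertex $e_i\cap e_{i+1}$ lies only in $C$, $C_i$ and $C_{i+1}$. The third side at this vertex is $w_i=C_i\cap C_{i+1}$, which corresponds to $W_i$. We must find a point $p$ common to the great circles containing $w_1,\dots,w_m$.

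Any polygon meeting $C$ contains a vertex of $C$. So, by $(*)$, the only possible polygon other than $C,C_1,\dots,C_m$ is $-C$.

\begin{claim}
If $C_i$ is not a triangle, then $C_{i-1}$ and $C_{i+1}$ are disjoint.
\end{claim}

Indeed, $C_i$ then has a side other than $e_i,w_{i-1},w_i$. Two polygons share at most one side, so the polygon $D$ across it is not $C$, $C_{i-1}$ or $C_{i+1}$. If $D$ is some $C_j$, consider the cyclic sequence $(C,C_i,D)$. Otherwise $D=-C$, the tiling is symmetric by $(*)$, and we consider $(C,C_i,-C,-C_i)$. In either sequence the polygons are distinct and cyclically consecutive ones share a side. Neither sequence contains $C_{i\pm1}$; for the second one, note that $C_{i\pm1}$ meets both $C$ and $C_i$.

Join the midpoints of the successive shared sides by arcs through the interiors of the polygons of the sequence. The result is a simple closed polygonal curve that misses $C_{i-1}$ and $C_{i+1}$ and crosses $e_i$ exactly once. It therefore separates the two ends of $e_i$. One end lies in $C_{i-1}$ and the other in $C_{i+1}$, which proves the claim.

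\smallskip
\noindent{\bf Case 1.} Every $C_i$ is a triangle. The vertex of $C_i$ opposite to $e_i$ and the vertex of $C_{i+1}$ opposite to $e_{i+1}$ are the same point, namely the end of $w_i$ outside $C$. So all the triangles have a common vertex $p$, and it lies on every $w_i$.

\smallskip
\noindent{\bf Case 2.} Some $C_i$ is not a triangle. By the claim and $(*)$, the tiling is symmetric. For every $j$ the polygon $-C_j$ differs from $\pm C$, so it shares a side with $C$. Hence $C_j$ shares a side with $-C$, in addition to $e_j,w_{j-1},w_j$. The claim and $(*)$ now give $C_{j+1}=-C_{j-1}$ for every $j$, and so $w_{j+2}=-w_j$. Thus every $w_j$ lies on the great circle of $w_1$ or on that of $w_2$. Take for $p$ a common point of these two circles.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The normal of $W_i$ is $n_{t_{i+1}-t_i}$. Taking the scalar product of \eqref{eq:dep} with the vector $p$ of Lemma~\ref{lem:line}, we get
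$$\langle n_{t_i},p\rangle=\g(t_i,t_{i+1})\,\langle n_{t_{i+1}},p\rangle\qquad\text{for all } i.$$
The vectors $n_{t_i}$ span $G^\perp$, so some $\langle n_{t_i},p\rangle$ is nonzero. Going once around the cycle from this index proves the lemma.
\end{proof}

\section{Voronoi's conjecture and homology of the $\delta$- and $\pi$-surfaces}

\begin{lem}\label{lem:hom}
There is a $\Q$-linear map $\Gamma:H_1(P_\pi,\Q)\to\R$ that vanishes on all half-belt cycles and has the following property: if $\Gamma=0$, then Voronoi's conjecture holds for $P$.
\end{lem}

\begin{proof}
In the dual decomposition of $\partial P$, let $K$ be the subcomplex formed by the cells $G^*$ with $G\not\subset Y$. Its vertices correspond to the facets of $P$, its edges to the primitive ridges, and its $2$-cells to the $(d-3)$-faces considered in the previous section.

In the barycentric subdivision, $K$ is the union of the simplices with no vertex in $Y$, and $Y$ is the union of the simplices with all vertices in $Y$. Shrink linearly to zero the barycentric coordinates at the vertices in $Y$, rescaling the others. This is a deformation retraction of $P_\delta$ onto $K$, and it commutes with $x\mapsto-x$. The latter map permutes the cells of $K$ freely, so $P_\pi$ deformation retracts onto the cell complex $K_\pi=K/\{\pm1\}$.

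Assign the number $\log\g(t,u)$ to the oriented edge of $K$ from $F_t$ to $F_u$. It changes sign when the edge is reversed and is invariant under $x\mapsto-x$. So it defines a real $1$-cochain $\varphi$ on $K_\pi$, which is a cocycle by Lemma~\ref{lem:local}. Let $\Gamma$ be the evaluation of $\varphi$ on $H_1(K_\pi,\Q)=H_1(P_\pi,\Q)$.

Since facets and ridges are convex, a half-belt cycle is homotopic to the image of an edge path $F_t,F_u,F_{u-t},F_{-t}$. By \eqref{eq:belt}, the value of $\Gamma$ on it is $\log\bigl(\frac ca\cdot\frac bc\cdot\frac ab\bigr)=0$.

If $\Gamma=0$, then $\varphi$ sums to zero along every closed edge path of $K_\pi$. Hence it is the coboundary of a real function on the vertices of $K_\pi$. This is an even function $\psi$ of the facet vector with $\psi(u)-\psi(t)=\log\g(t,u)$ for all primitive pairs. So $\s=e^\psi$ is a canonical scaling, and Lemma~\ref{lem:form} applies.
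\end{proof}

\begin{thm}\label{thm:delta}
Voronoi's conjecture holds for every parallelohedron $P$ such that $H_1(P_\delta,\Q)=0$. In particular, it holds if $P_\delta$ is simply connected or $H_1(P_\delta,\Z)=0$.
\end{thm}

\begin{proof}
A loop in $P_\pi$, traversed twice, lifts to a loop in the double cover $P_\delta$. So every loop has zero class in $H_1(P_\pi,\Q)$. This group is therefore trivial, and $\Gamma=0$ in Lemma~\ref{lem:hom}.
\end{proof}

\begin{thm}\label{thm:pi}
Voronoi's conjecture holds for every parallelohedron $P$ such that half-belt cycles generate $H_1(P_\pi,\Q)$.
\end{thm}

\begin{proof}
The map $\Gamma$ of Lemma~\ref{lem:hom} vanishes on a generating set, so $\Gamma=0$.
\end{proof}

\section{A three-dimensional example}

Both cases in the proof of Lemma~\ref{lem:line} occur already for $d=3$.

\begin{exam}
Let $P$ be the rhombic dodecahedron given by $|x_i|+|x_j|\leq1$, $1\leq i<j\leq3$. Its lattice consists of the integer points with even coordinate sum. All its edges are primitive, so $P_\delta$ is the whole sphere $\partial P$.

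At the vertex $(\frac12,\frac12,\frac12)$ the neighbors of $P$ are centered at $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. The facets between them lie in the planes $x_i=x_j$. This is Case~1, with $p$ parallel to $(1,1,1)$.

At the vertex $(1,0,0)$ the neighbors are centered at $(1,\pm1,0)$ and $(1,0,\pm1)$, and the tile centered at $(2,0,0)$ gives the polygon $-C$. The four facets between the neighbors lie in the two planes $x_2=\pm x_3$. This is Case~2, with $p=(1,0,0)$.
\end{exam}

\end{document}
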